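\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\bK}{\mathbf{k}}
\newcommand{\Cf}{\operatorname{Cf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\il}{{\textstyle\int_l}}
\newcommand{\ir}{{\textstyle\int_r}}

\begin{document}
\title[The criterion for splitting comodules]{Integrals on Hopf Algebras and a Short Proof of the Criterion for Splitting Comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives an elementary proof of Ph\`ung H\^o Hai's criterion for a simple comodule over a Hopf algebra with integral to be injective. It also corrects the criterion: as printed, one of its implications is false.

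For a compact group, the Haar integral pairs the matrix coefficients of an irreducible representation non-degenerately with those of the dual representation. Larson \cite{larson} extended these orthogonality relations to cosemisimple Hopf algebras. Over a Hopf algebra $H$ which has a non-zero integral but is not cosemisimple, the pairing may vanish. Hai \cite{hai}, guided by Kac's typical representations, calls a simple comodule $M$ \emph{splitting} if it is injective. His main theorem \cite[Theorem 3.2]{hai} asserts that $M$ is splitting exactly when the form
\[ c(x,y)=\ir(yS(x)) \]
is non-zero on the coefficient space $\Cf(M)$, and that $c$ is then non-degenerate there. Here $\ir$ is a right integral.\footnote{All references are to the arXiv text of August 1999. We have not compared it with the later journal article \cite{hai2}.}

The side of the integral matters. We prove that the assertion holds word for word for a \emph{left} integral, for every $H$ with integral and over every field. For the right integral we prove that $c$ is non-zero on $\Cf(M)$ exactly when $M$ is splitting and $M\cong M^{**}$, and that $c$ is then non-degenerate. Thus the ``if'' part and the non-degeneracy are obtained as printed, and the ``only if'' part is obtained in every case in which it is true. These cases include the quantum groups to which the criterion is applied in \cite{hai}. A finite-dimensional example shows that the condition $M\cong M^{**}$ cannot be omitted.

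The only earlier argument known to us is that of \cite{hai}. It determines the simple quotients of the indecomposable injective comodules. For this it uses a convolution algebra, Green's decomposition of a coalgebra, a projection onto the coradical, \c Stefan's dimension formula and an extension of scalars. It then studies injective summands of $M^*\ot M$ and $M\ot M^*$. None of this is needed below. We also do not use the uniqueness of integrals, the surjectivity of the antipode or the projectivity of injective comodules. Our main observation is that a colinear projection $p:H\to\Cf(M)$ is automatically orthogonal:
\[ \il(p(h)S(x))=\il(hS(x)),\qquad h\in H,\ x\in\Cf(M). \]
This follows in one line from the invariance of the integral, and it carries non-degeneracy from $H$ to $\Cf(M)$.

Section \ref{s1} recalls two standard lemmas, with full proofs. The criterion (Theorem \ref{main}) is proved in Section \ref{s2}. Section \ref{s3} contains the example, which the proof does not use.

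\section{Hopf Algebras with Integral}\label{s1}

Let $H$ be a Hopf algebra over an arbitrary field $\bK$, with antipode $S$. Comodules are right comodules. We write $\Delta(h)=h_1\ot h_2$ and $\rho(v)=v_0\ot v_1$ for the coproduct and a coaction.

For a comodule $N$ and a linear form $\phi$ on $N$, the map
\[ \iota_\phi:N\longrightarrow H,\qquad v\longmapsto\phi(v_0)v_1, \]
is colinear. Every colinear map $f:N\to H$ is of this form, with $\phi=\va f$. Thus $\Hom^H(N,H)\cong\Hom_\bK(N,\bK)$, and $H$ is an injective comodule.

The coefficient space $\Cf(N)$ is the sum of the images of all $\iota_\phi$. It is a subcoalgebra of $H$, and $\rho(N)\subset N\ot\Cf(N)$. A simple comodule $M$ is finite dimensional, and each $\iota_\phi(M)$ is zero or isomorphic to $M$. Hence \emph{the comodule $\Cf(M)$ is a non-zero finite direct sum of copies of $M$.} The double dual $M^{**}$ is the space $M$ with the coaction $v\mapsto v_0\ot S^2(v_1)$, so $\Cf(M^{**})=S^2(\Cf(M))$.

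From now on $H$ is a Hopf algebra with integral. That is, there are non-zero linear forms $\il$ and $\ir$ on $H$ with
\[ h_1\il(h_2)=\il(h)1,\qquad \ir(h_1)h_2=\ir(h)1 . \]
These are the defining equations used in \cite{hai}. (It is classical that either form exists if the other does \cite[Theorem 5.3.2]{dnr}.) Put
\[ b(x,y):=\il(yS(x)),\qquad c(x,y):=\ir(yS(x)). \]
The following identities are well known, and both appear in \cite{hai}.

\begin{lem}
For all $x,y\in H$,
\begin{align}
y_1\,b(x,y_2)&=b(x_1,y)\,x_2,\label{L}\\
c(x,y_1)\,y_2&=S^2(x_1)\,c(x_2,y).\label{R}
\end{align}
\end{lem}

\begin{proof}
We have $\Delta(yS(x))=y_1S(x_2)\ot y_2S(x_1)$. The invariance of the integrals therefore gives
\begin{align*}
b(x_1,y)\,x_2&=b(x_1,y_2)\,y_1S(x_2)x_3=b(x,y_2)\,y_1,\\
c(x_2,y)\,S^2(x_1)&=c(x_3,y_1)\,y_2S(x_2)S^2(x_1)=c(x,y_1)\,y_2.\qedhere
\end{align*}
\end{proof}

The next lemma goes back to Sweedler \cite{sweedler}. The direct computation is of the kind used by Van Daele \cite{vd} to show that integrals are faithful.

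\begin{lem}\label{faithful}
If $b(x,H)=0$ or $c(x,H)=0$, then $x=0$.
\end{lem}

\begin{proof}
Let $b(x,H)=0$. By \eqref{L}, $b(x_1,-)\ot x_2=0$ in $H^*\ot H$. Choose $t$ with $\il(t)=1$ and apply the linear map $f\ot z\mapsto f(tS^2(z_1))z_2$. This gives
\[ 0=\il\big(tS^2(x_2)S(x_1)\big)\,x_3=x. \]
In particular $S$ is injective, because $S(x)=0$ implies $b(x,H)=0$.

Let $c(x,H)=0$. By \eqref{R} and the injectivity of $S$, $x_1\ot c(x_2,-)=0$. Choose $t$ with $\ir(t)=1$ and apply $z\ot f\mapsto z_1f(tz_2)$. This gives $0=x_1\ir(tx_2S(x_3))=x$.
\end{proof}

\section{The Criterion for Splitting Comodules}\label{s2}

\begin{thm}\label{main}
Let $M$ be a simple $H$-comodule and $C=\Cf(M)$.

{\rm (i)} The form $b$ is non-zero on $C$ if and only if $M$ is splitting.

{\rm (ii)} The form $c$ is non-zero on $C$ if and only if $M$ is splitting and $M\cong M^{**}$.

\noindent Each of the two forms is non-degenerate on $C$ whenever it is non-zero on $C$.
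\end{thm}

\begin{proof}
(i) Let $M$ be splitting. Then $C$ is injective, so there is a colinear projection $p:H\to C$. Put $e=\va p$. Then $p(h)=e(h_1)h_2$, and $e=\va$ on $C$. Applying $e$ to \eqref{L}, we obtain
\[ b(x,p(h))=b(x_1,h)\,e(x_2)=b(x,h),\qquad x\in C,\ h\in H. \]
So if $x\in C$ and $b(x,C)=0$, then $b(x,H)=0$, and $x=0$ by Lemma \ref{faithful}. As $C$ is finite dimensional and non-zero, $b$ is non-degenerate and non-zero on $C$.

Conversely, let $b(x,y)\neq0$ for some $x,y\in C$. The map $T(h):=b(h_1,y)h_2$ is colinear, and it sends $H$ into $C$ by \eqref{L}. It is non-zero on $C$, since $\va T(x)=b(x,y)$. As $C$ is a direct sum of copies of $M$, some composite of colinear maps
\[ M\longrightarrow H\stackrel{T}{\longrightarrow}C\longrightarrow M \]
is non-zero, hence invertible. Thus $M$ is a direct summand of $H$, and so it is injective.

(ii) Let $M$ be splitting and $M\cong M^{**}$, so that $S^2(C)=C$. Since $b$ is non-degenerate on $C$, there is $u\in C$ such that $e':=b(u,-)$ agrees with $\va$ on $C$. By \eqref{L},
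\begin{equation}\label{q}
q(h):=h_1e'(h_2)=b(u_1,h)u_2\in C\qquad\text{for all }h\in H.
\end{equation}
Applying $e'$ to \eqref{R}, we obtain
\[ c(x,q(h))=e'(S^2(x_1))\,c(x_2,h)=c(x,h),\qquad x\in C,\ h\in H. \]
As before, Lemma \ref{faithful} shows that $c$ is non-degenerate and non-zero on $C$.

Conversely, let $c$ be non-zero on $C$. For $v\in M$ consider, essentially as in \cite{hai}, the map
\[ F_v:H\longrightarrow M^{**},\qquad h\longmapsto v_0\,c(v_1,h). \]
It is colinear, because $F_v(h_1)\ot h_2=v_0\ot S^2(v_1)c(v_2,h)$ by \eqref{R}. We have $\phi(F_v(h))=c(\iota_\phi(v),h)$, and the elements $\iota_\phi(v)$ span $C$. So some $F_v$ is non-zero on $C$, hence on a copy of $M$ inside $C$. The resulting composite $M\to H\to M^{**}$ is injective because $M$ is simple, and bijective because the dimensions agree. Thus $M\cong M^{**}$, and $M$ is a direct summand of $H$.
\end{proof}

In \cite{hai} splitting comodules are also described as projective. This too follows from the argument above.

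\begin{cor}
A splitting comodule $M$ is projective.
\end{cor}

\begin{proof}
We show that every epimorphism $\pi:N\to M$ splits. The subcomodule $N':=\rho^{-1}(N\ot C)$ is semisimple, since $\rho$ embeds it in a direct sum of copies of $C$. Take $e'$ and $q$ as in \eqref{q}; their construction used only that $M$ is splitting. For $n\in N$ put $n'=n_0e'(n_1)$. Then $\rho(n')=n_0\ot q(n_1)$, so $n'\in N'$. Moreover $\pi(n')=\pi(n)$, because $e'=\va$ on $C$. Hence $N'$ maps onto $M$, and $\pi$ splits.
\end{proof}

\begin{cor}\label{printed}
The statement of \cite[Theorem 3.2]{hai} holds for $H$ if and only if every splitting $H$-comodule is isomorphic to its double dual. In particular, it holds if $\ir$ is also a left integral, or if $H$ is coquasitriangular.
\end{cor}

\begin{proof}
The first sentence follows from Theorem \ref{main}(ii). If $\ir$ is a left integral, we may take $b=c$ and use (i). If $H$ is coquasitriangular, the Drinfeld isomorphism identifies every finite dimensional comodule with its double dual.
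\end{proof}

Hopf algebras associated to Hecke symmetries are coquasitriangular. So the criterion is valid as printed for the quantum groups of type $A_{0|0}$ studied in \cite[Section 4]{hai}.

\section{A Splitting Comodule Not Isomorphic to Its Double Dual}\label{s3}

Let $\bK=\mathbb C$, let $\zeta$ be a primitive ninth root of unity, and put $\omega=\zeta^3$. Let $A$ be the algebra with generators $g,X,Y$ and relations
\begin{gather}
g^9=1,\qquad gX=\omega Xg,\qquad gY=\omega Yg,\label{r1}\\
XY=\omega YX,\qquad X^3=1-g^3,\qquad Y^3=1-g^{-3}.\label{r2}
\end{gather}
It is spanned by the $81$ monomials $g^iX^jY^k$ with $0\le i<9$ and $0\le j,k<3$. It is one of the liftings of quantum planes constructed in \cite{as,bdg}, whose representations are studied in \cite{ab,ck}. We verify directly what we need.

The relations \eqref{r1} alone define a Hopf algebra in which $g$ is group-like, $\va(X)=\va(Y)=0$, and
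\begin{align*}
\Delta(X)&=X\ot1+g\ot X,& S(X)&=-g^{-1}X,\\
\Delta(Y)&=Y\ot1+g^{-1}\ot Y,& S(Y)&=-gY.
\end{align*}
In this Hopf algebra $XY-\omega YX$ is primitive, since the mixed terms of its coproduct are
\[ (Xg^{-1}-\omega g^{-1}X)\ot Y+(gY-\omega Yg)\ot X=0. \]
The two summands of $\Delta(X)$ commute up to a primitive cube root of unity, so $\Delta(X^3)=X^3\ot1+g^3\ot X^3$. Hence $r=X^3-1+g^3$ satisfies $\Delta(r)=r\ot1+g^3\ot r$. In the same way $Y^3-1+g^{-3}$ is skew-primitive. So the relations \eqref{r2} generate a Hopf ideal, and $A$ is a Hopf algebra. In it,
\begin{equation}\label{S2}
S^2(g)=g,\qquad S^2(X)=\omega^{-1}X,\qquad S^2(Y)=\omega Y.
\end{equation}

Choose $\alpha,\beta\in\mathbb C$ with $\alpha^3=1-\omega$ and $\beta^3=1-\omega^{-1}$. On a space $L$ with basis $v_i$, $i\in\mathbb Z/3$, define
\[ gv_i=\zeta\omega^iv_i,\qquad Xv_i=\alpha v_{i+1},\qquad Yv_i=\beta\omega^{-i}v_{i+1}. \]
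These operators satisfy \eqref{r1} and \eqref{r2}, with $g^3$ acting as $\omega$. The $A$-module $L$ is simple, because $g$ has three distinct eigenvalues and $X$ permutes the eigenlines cyclically.

Next we show that $L$ is injective. The element $g^3$ is central and its cube is $1$. So $B:=A/(g^3-\omega)$ is a direct factor of the algebra $A$, and $L$ is a $B$-module. In $B$ the elements $\zeta^{-1}g$, $\alpha^{-1}X$, $\beta^{-1}Y$ have cube $1$ and commute up to powers of $\omega$. They therefore generate a finite group, which spans $B$. By Maschke's theorem $B$ is semisimple. Hence $L$ is an injective $A$-module.

Finally, put $z=g^{-1}XY^2$. Then
\[ zv_i=\zeta^{-1}\omega^{-i}\cdot\alpha\cdot\beta^2\omega^{-2i-1}\,v_i=s\,v_i,\qquad s:=\alpha\beta^2\zeta^{-4}\neq0. \]
By \eqref{S2}, $S^2(z)=\omega z$. The module $L^{**}$ is $L$ with the action twisted by $S^2$, so $z$ acts on it as $\omega s\neq s$. Thus $L\not\cong L^{**}$.

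The dual Hopf algebra $H=A^*$ is finite dimensional, so it has non-zero integrals \cite{sweedler}. Right $H$-comodules are the same as left $A$-modules, and the two notions of double dual agree. Theorem \ref{main}(ii) now gives the following.

\begin{pro}
The three-dimensional comodule $L$ over $H=A^*$ is splitting, but $\ir(yS(x))=0$ for all $x,y\in\Cf(L)$. Hence the ``only if'' part of \cite[Theorem 3.2]{hai} fails for $H$.
\end{pro}

\begin{rem}
The proof of that implication in \cite{hai} uses the claim that $\ir$ is non-zero on the injective hull $\J(\bK)$ of the trivial right comodule. The claim already fails for Sweedler's four-dimensional Hopf algebra. There $\J(\bK)$ is spanned by $1$ and an element $x$ with $\Delta(x)=1\ot x+x\ot g$, and the equation $\ir(1)x+\ir(x)g=\ir(x)1$ forces $\ir(1)=\ir(x)=0$. In general, the simple quotient of the injective hull of a simple comodule $M$ is $D\ot M^{**}$, for a fixed one-dimensional comodule $D$ (see Shibata and Shimizu \cite{ss}). A splitting comodule therefore satisfies $M\cong D\ot M^{**}$. The example shows that $D$ cannot be dropped from this isomorphism.
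\end{rem}

\end{document}
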